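\documentclass{article}
\usepackage[a4paper]{geometry}
\usepackage{amsthm,amsmath,amssymb,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}
\usepackage{enumitem}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\vol}{vol}
\def\cH{\mathscr{H}}
\def\cJ{\mathscr{J}}
\def\cK{\mathscr{K}}
\def\cL{\mathscr{L}}
\def\cZ{\mathscr{Z}}
\def\fa{\mathfrak{a}}
\def\fc{\mathfrak{c}}
\def\fd{\mathfrak{d}}
\def\fk{\mathfrak{k}}
\def\fl{\mathfrak{l}}
\def\fn{\mathfrak{n}}
\def\heis{\mathfrak{heis}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\ee{\mathbf{e}}
\def\tpi{2\pi\sqrt{-1}\,}
\def\super{{\rm super}}

\swapnumbers
\newtheorem*{thm*}{Theorem}
\newtheorem*{prop*}{Proposition}
\newtheorem*{lem*}{Lemma}
\newtheorem*{cor*}{Corollary}
\newtheorem{thm}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
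\newtheorem{nolabel}[thm]{ }
\numberwithin{equation}{thm}
\setenumerate[1]{label={\alph*)}}

\begin{document}
\title{On mirror symmetry for nilmanifolds and its converse}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We attach an $N=2$ super-conformal module, containing all winding sectors, to every nilmanifold with a gerbe and an invariant generalized complex structure, and we prove that T-duality intertwines these modules. As a consequence, every symplectic nilmanifold with a rational Lagrangian ideal has a complex mirror. We also determine exactly when two such modules are isomorphic. The module determines its target up to T-duality in real dimension at most $4$, and this fails in every even dimension from $6$ on.
\end{abstract}

\section{Introduction}

\begin{nolabel}
Aldi and Heluani \cite{AH2}, building on \cite{AH1}, quantized the super-symmetric sigma-models on the Kodaira-Thurston nilmanifold and on a $4$-torus with a gerbe. They identified the two spaces of states, winding sectors included, and showed that the identification matches the $N=2$ structures coming from T-dual generalized complex structures. For flat tori more is known: Kapustin and Orlov \cite{KO} proved that isomorphisms of $N=2$ theories are governed by isometries of the doubled lattice, so that T-duality accounts for all of them. It is natural to ask for both statements on an arbitrary nilmanifold.

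Parts of this picture have been developed since. Del Barco, Grama and Soriani \cite{dBGS} treated T-duality of nilmanifolds in all dimensions, at the level of Courant brackets and topology. Villarreal \cite{Vil} and Rodr\'iguez Morales \cite{RM} studied modules with winding sectors and their logarithmic fields for $3$-dimensional targets. For principal circle bundles, Han and Mathai \cite{HM} exchanged momentum and winding along the fiber, and Linshaw and Mathai \cite{LM} lifted this to a map from the chiral de Rham complex of one space to an exotic version of that of its dual. As far as we know, neither a duality theorem for all winding sectors of a general nilmanifold nor a converse beyond flat tori has been proved.

In this paper the target is any compact nilmanifold $M$ of dimension $n$, with any gerbe of invariant curvature. We define its space of states from the loops of $M$ itself, without choosing a doubled nilmanifold. Each invariant generalized complex structure makes it an $N=2$ module of central charge $3n$. Our results are the following.
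\begin{enumerate}
\item Every T-duality induces an isomorphism of these $N=2$ theories (Theorem \ref{no:mirror}). There is no restriction on the dimension, the nilpotency step or the torsion of the gerbe, and the torus fibrations need not be principal. In particular, every symplectic nilmanifold with a rational Lagrangian ideal is mirror to a complex nilmanifold with a gerbe (Corollary \ref{no:complex-mirror}).
\item Every isomorphism of theories acts on the currents as a chain of T-dualities followed by an identification of two targets with the same \emph{torus measure}, an explicit count of tori weighted by the gerbe. Conversely, every such composite comes from an isomorphism (Theorem \ref{no:criterion}).
\item If $n\le 4$, two theories are isomorphic if and only if their targets are T-dual. This is false for every even $n\geq 6$ (Theorem \ref{no:torelli}).
\end{enumerate}
Statement a) extends \cite[4.6]{AH2}; see Remark \ref{rem:compare} for a difference in normalization. Statement c) complements \cite[4.11]{AH2}, where the geometry is shown to determine the $N=2$ structure. As in \cite{AH2}, a theory is a module over the current algebra together with its $N=2$ action. We do not construct operator products between winding states.
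\end{nolabel}

\begin{nolabel}
In Section \ref{sec:loops} we quantize the zero modes and compute the character of the resulting representation. In Section \ref{sec:N2} we add the oscillators and the $N=2$ structure. In Section \ref{sec:mirror} we factor every T-duality into dualities along central circles and prove a). Section \ref{sec:converse} contains the proofs of b) and c).
\end{nolabel}

\section{Straight loops on nilmanifolds}\label{sec:loops}

\begin{nolabel}
A \emph{nilmanifold} is a compact manifold $M$ with a transitive, locally free right action of a connected, simply connected nilpotent Lie group $K$. A base point identifies $M$ with $\Lambda\backslash K$ for a lattice $\Lambda$. An isomorphism of nilmanifolds is a diffeomorphism which is equivariant along an isomorphism of the groups. We view the Lie algebra $\fk$ as a space of vector fields on $M$, and we call the elements of $\wedge^\bullet\fk^*$ \emph{invariant forms}.

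We use the following standard facts \cite{CoG}. The set $\log\Lambda$ spans a rational form of $\fk$ and is contained in an additive lattice. The center is rational. If $\fa$ is a rational ideal, then $M/\fa:=M/\exp\fa$ is a nilmanifold. A \emph{central circle} is a primitive vector $z$ in the lattice of central elements of $\log\Lambda$. It generates a free circle action, with quotient $M/z$. Every non-zero rational ideal contains a central circle. Throughout, $\ee(x)=\exp(\tpi x)$.
\end{nolabel}

\begin{nolabel}
We describe a gerbe with connection by its differential character \cite{CS}. This is a homomorphism $h$ from smooth $2$-cycles to $\R/\Z$ such that $h(\partial c)=\int_cH$ for a closed $3$-form $H$, called the curvature or flux. It vanishes on any closed surface whose map to $M$ factors through a circle. For a $2$-form $B$ we write $h+B$ for the character $c\mapsto h(c)+\int_cB$. A \emph{background} is a pair $(M,h)$ with $H$ invariant. By Nomizu's theorem \cite{Nom}, invariant forms compute the real cohomology of $M$, so every class in $H^3(M,\Z)$ is represented by a background.

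The \emph{double} of $(M,h)$ is $\fd=\fk\oplus\fk^*$ with the pairing $(X+\xi,Y+\eta)=\xi(Y)+\eta(X)$ and the twisted Dorfman bracket
\[
[X+\xi,Y+\eta]=[X,Y]+\ad_X^*\eta-\ad_Y^*\xi+H(X,Y,\cdot)\,.
\]
It is a nilpotent Lie algebra and the pairing is invariant. Let $D$ be the corresponding simply connected group.
\end{nolabel}

\begin{nolabel}\label{no:straight}
The zero modes of a closed string in $M$ are the \emph{straight loops} $t\mapsto m\exp(tv)$. They form the manifold
\[
S=S_M=\{(m,v)\in M\times\fk \mid m\exp v=m\}\,,
\]
which is a covering of $M$. The group $K$ acts on $S$ by $(m,v)g=(mg,\Ad_g^{-1}v)$. The orbits are the connected components of $S$. They are indexed by the conjugacy classes of $\Lambda$, as are the components of the loop space. The component $S_\gamma$ through $(\Lambda,\log\gamma)$ is $\Lambda_\gamma\backslash K$, where $\Lambda_\gamma$ is the centralizer of $\gamma$. We give $M$ and $S$ the measures induced by a Haar measure on $K$.

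A loop $c(\tau)=(m_\tau,v_\tau)$ in $S$ sweeps out the torus $T_c:(\tau,t)\mapsto m_\tau\exp(tv_\tau)$ in $M$. The map $c\mapsto h(T_c)$ is a differential character of one degree lower, the transgression of $h$ \cite{Bry}. Since evaluation $S\times S^1\to M$ is $K$-equivariant, its curvature at $(m,v)$ is $(X,Y)\mapsto H(X,Y,v)$. Hence there is a Hermitian line bundle $\cL$ on $S$, unique up to isomorphism, with a connection $\nabla$ of holonomy $\ee(-h(T_c))$, and
\[
[\nabla_X,\nabla_Y]=\nabla_{[X,Y]}+\tpi H(X,Y,v)\,.
\]
The \emph{space of zero modes} is $\cZ=L^2(S,\cL)$. The operators
\begin{equation}\label{eq:rho}
\rho(X+\xi)=\nabla_X+\tpi\xi(v)
\end{equation}
quantize the zero modes of the currents of \cite{AS}. Since $X(\eta(v))=-\eta([X,v])$, they satisfy the commutation relations of $\fd$. They come from complete vector fields on the circle bundle of $\cL$, so they integrate to a unitary representation of $D$. Explicitly, for $s=(m,v)$,
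\begin{equation}\label{eq:group-action}
\bigl(\rho(\exp(u+\xi))\phi\bigr)(s)=\ee(\xi(\bar v))\,P_u^{-1}\phi(s\exp u)\,,\qquad \bar v=\int_0^1e^{-\tau\ad u}v\,d\tau\,,
\end{equation}
where $P_u$ is parallel transport along $\tau\mapsto s\exp(\tau u)$.

The sector of constant loops is $L^2(M)$, and the kernel of the action of $\fd$ on it is $\fk^*$. Since $\log\Lambda$ spans $\fk$, it follows that $\fd$ acts faithfully on $\cZ$.
\end{nolabel}

\begin{rem}\label{rem:compare}
Let $M=T^3$ and $H=\ell\,dx^1dx^2dx^3$ with $\ell\neq0$. The sector of winding $w\in\Z^3$ consists of sections of a line bundle with curvature $\iota_wH$, as in \cite{AH1,AH2}. For $w\neq 0$, such a bundle is determined up to translation by its holonomy along the primitive vector parallel to $w$. For $\cL$ this holonomy is $1$, because the corresponding torus is degenerate. In \cite{AH1,AH2} the zero modes are instead taken to be $L^2(\Gamma\backslash D)$, with $\Gamma$ generated by the standard basis of $\fd$. There the Baker-Campbell-Hausdorff formula gives the holonomy $(-1)^{\ell w^1w^2w^3}$. Thus the two definitions agree for even $\ell$. For odd $\ell$ they differ by a flat twist in the sectors where all $w^i$ are odd. Transgression has the advantage of being defined for every background.
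\end{rem}

\begin{nolabel}\label{no:measure}
Let $P_m$ be the set of pairs $(u,v)\in\fk\times\fk$ with $[u,v]=0$ and $m\exp u=m\exp v=m$. Each such pair gives a torus $T(m,u,v):(\tau,t)\mapsto m\exp(\tau u+tv)$. The \emph{torus measure} of $(M,h)$ is the complex measure
\begin{equation}\label{eq:mu}
\mu=\int_M\sum_{(u,v)\in P_m}\ee\bigl(h(T(m,u,v))\bigr)\,\delta_{(u,v)}\,dm
\end{equation}
on $\fk\times\fk$. It has polynomial growth, because $M$ is compact and $\log\Lambda$ lies in a lattice. The following is a trace formula of Selberg type.

\begin{prop*}
Let $(M,h)$ and $(M',h')$ have the same group $K$ and the same flux $H$. The representations $\cZ$ and $\cZ'$ of $D$ are unitarily equivalent if and only if $\mu=\mu'$.
\end{prop*}

\begin{proof}
For $f\in C_c^\infty(D)$ put $\hat f(u,v)=\int_{\fk^*}f(\exp(u+\xi))\ee(\xi(v))\,d\xi$. By \eqref{eq:group-action}, $\rho(f)$ has the continuous, properly supported kernel
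\[
\cK_f(s,s')=\sum_{u\,:\,s\exp u=s'}\hat f(u,\bar v)P_u^{-1}\,.
\]
We have $s\exp u=s$ exactly when $(u,v)\in P_m$. In that case $\bar v=v$ and $P_u^{-1}=\ee(h(T(m,u,v)))$. Therefore
\[
\Theta(f):=\int_S\cK_f(s,s)\,ds=\int\hat f\,d\mu\,,
\]
and the integrals converge absolutely. Since $\cK_{f*f^*}(s,s)=\int|\cK_f(s,s')|^2ds'$, the operator $\rho(f)$ is Hilbert-Schmidt, with squared norm $\Theta(f*f^*)$.

Two unitary representations in which all test functions have the same finite Hilbert-Schmidt norms are equivalent \cite[Lemma 16.1.1]{JL}. So $\mu=\mu'$ implies $\cZ\simeq\cZ'$. Conversely, if $\cZ\simeq\cZ'$, polarization gives $\Theta(f_1*f_2^*)=\Theta'(f_1*f_2^*)$. Letting $f_2$ approximate the identity gives $\Theta=\Theta'$. The functions $\hat f$ are dense in the Schwartz space, so $\mu=\mu'$.
\end{proof}
\end{nolabel}

\section{$N=2$ super-conformal structures}\label{sec:N2}

\begin{nolabel}
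Fix a real level $\kappa\neq0$. The Killing form of $\fd$ vanishes, and the vertex super-algebra $V(\fd_\super)$ is generated by fields with even modes $a_i$ and odd modes $\bar a_r$, where $a\in\fd$, $i\in\Z$ and $r\in\frac12+\Z$. Their brackets are
\[
[a_i,b_j]=[a,b]_{i+j}+i\kappa(a,b)\delta_{i,-j}\,,\qquad [a_i,\bar b_r]=\overline{[a,b]}_{i+r}\,,\qquad [\bar a_r,\bar b_s]=\kappa(a,b)\delta_{r,-s}\,.
\]
On the smooth vectors $\cZ^\infty$, let $a_0$ act by $\rho(a)$ and let the positive modes act by zero. The \emph{space of states} $\cH$ of $(M,h)$ is the induced module. It is a $V(\fd_\super)$-module with one summand of zero modes for each winding sector.
\end{nolabel}

\begin{nolabel}\label{no:theory}
An invariant generalized complex structure on $(M,h)$ is an orthogonal complex structure $\cJ$ on $\fd$ whose $\sqrt{-1}$-eigenspace $\fl\subset\fd_{\mathbb C}$ is a subalgebra. It can exist only for even $n=\dim M$ \cite{Gua}. We call $(M,h,\cJ)$ a \emph{triple}. Then $(\fd_{\mathbb C},\fl,\bar\fl)$ is a Manin triple. By a construction of Getzler \cite{Get}, in the form stated in \cite[Prop.\ 3.3]{AH2}, the super-field
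\[
J=\frac1\kappa\sum_i\bar e^{\,i}\,\bar e_i
\]
generates an $N=2$ super-conformal algebra of central charge $3\dim\fl=3n$. Here $e_i$ and $e^i$ are dual bases of $\fl$ and $\bar\fl$. The \emph{theory} of the triple is the $V(\fd_\super)$-module $\cH$ with this $N=2$ structure.

An \emph{isomorphism of theories} consists of two maps. The first is an isometric isomorphism of Lie algebras $\varphi:\fd\to\fd'$ such that the induced isomorphism of vertex super-algebras sends $J$ to $J'$. The second is an isomorphism of modules $\cH\to\cH'$ along $\varphi$ which restricts to an isometry of $\cZ^\infty$ onto $\cZ'^\infty$.

Up to a constant, $J$ is the image of the skew form $(\cJ\cdot,\cdot)$ under the embedding $\wedge^2\fd\to V(\fd_\super)$. Moreover $\cH$ is induced from $\cZ^\infty$, which is a core for every $\rho(a)$. Hence an isomorphism of theories is the same as an isometric isomorphism $\varphi$ with $\varphi\cJ=\cJ'\varphi$, together with a unitary $U:\cZ\to\cZ'$ such that
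\begin{equation}\label{eq:intertwine}
U\rho(\exp a)=\rho'(\exp\varphi a)\,U\qquad\text{for all } a\in\fd\,.
\end{equation}
\end{nolabel}

\section{Mirror symmetry}\label{sec:mirror}

\begin{nolabel}\label{no:T-duality}
We use the invariant version of T-duality with connections \cite{BEM,CG,KV,Wal}, and we allow monodromy as in \cite{Bar}. Let $\fa\subset\fk$ and $\fa'\subset\fk'$ be rational abelian ideals of dimension $r$, and fix an isomorphism $M/\fa\simeq M'/\fa'=:Q$. The fiber product $C=M\times_QM'$ is a nilmanifold, with Lie algebra $\fc$ and projections $p,p'$ to $M,M'$. We regard $\fa=\ker p'$ and $\fa'=\ker p$ as ideals of $\fc$. The stabilizer of a base point of $C$ gives lattices $L\subset\fa$ and $L'\subset\fa'$. A \emph{T-duality of rank $r$} from $(M,h)$ to $(M',h')$ consists of these data and an invariant $2$-form $F$ on $C$ such that
\begin{equation}\label{eq:T-duality}
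p^*h=p'^*h'+F\,,\qquad F:L\times L'\to\Z\ \text{ is a perfect pairing.}
\end{equation}
Evaluating $dF=p^*H-p'^*H'$ on $u\in\fa$, $u'\in\fa'$ and $Y\in\fc$ gives $F([Y,u],u')+F(u,[Y,u'])=0$. So the pairing is $\fc$-invariant, and the base point is irrelevant.

Given $a=X+\xi\in\fd$, there is a unique lift $Y\in\fc$ of $X$ such that $p^*\xi+\iota_YF$ vanishes on $\fa$. Following Cavalcanti and Gualtieri \cite{CG}, define
\begin{equation}\label{eq:phi}
\varphi_F(a)=p'Y+\xi'\,,\qquad\text{where}\quad p'^*\xi'=p^*\xi+\iota_YF\,.
\end{equation}
Since $F(Y,Y)=0$, the map $\varphi_F:\fd\to\fd'$ is an isometry. Its inverse is given by the T-duality $-F$.

A T-duality of rank $0$ is an isomorphism of nilmanifolds combined with an invariant B-field transformation $X+\xi\mapsto X+\xi+\iota_XF$. Its composite with a T-duality of rank $r$ is again a T-duality of rank $r$. Two triples are \emph{T-dual} if their backgrounds are joined by a chain of T-dualities whose composite map $\fd\to\fd'$ intertwines $\cJ$ and $\cJ'$.
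\end{nolabel}

\begin{nolabel}\label{no:descent}
Let $z$ be a central circle of a nilmanifold $C$, let $q:C\to N=C/z$ be the quotient, and let $\theta$ be an invariant $1$-form with $\theta(z)=1$. For a loop $c$ in $N$, choose a closed lift $\tilde c$ and write $q^{-1}c$ for the torus $(\tau,t)\mapsto\tilde c(t)\exp(\tau z)$. The value of a character on this torus does not depend on the lift.

\begin{lem*}
Let $\eta$ be a character on $C$ whose curvature is a pullback $q^*G$, and which vanishes on all the tori $q^{-1}c$. Then $\eta=q^*h$ for a character $h$ with curvature $G$. It is unique up to adding $s\,d\theta$ with $s\in\R$.
\end{lem*}

\begin{proof}
Let $\bar q:\bar C\to N$ be the disc bundle with boundary $C$. The function $c\mapsto\int_c\bar q^*G-\eta(\partial c)$ on relative $3$-cycles factors through $H_3(\bar C,C)$. By the Thom isomorphism this group is generated by the solid tori over loops in $N$. On these both terms vanish, so the function is zero.

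It follows that $c+\partial c'\mapsto\eta(c)+\int_{c'}\bar q^*G$ is well defined, for $2$-cycles $c$ in $C$ and $3$-chains $c'$ in $\bar C$. As $\R/\Z$ is divisible, it extends to a character $\bar\eta$ on $\bar C$ with curvature $\bar q^*G$. Let $h$ be its restriction to the zero section. Then $\bar\eta-\bar q^*h$ is flat and vanishes on a deformation retract, so it is zero. Uniqueness follows from the Gysin sequence with coefficients in $\R/\Z$, since $d\theta$ represents the Euler class up to sign.
\end{proof}
\end{nolabel}

\begin{nolabel}\label{no:existence}
The next statement refines the existence and uniqueness of T-duals of circle bundles \cite{BEM} to our setting; compare \cite{dBGS,KV,Wal}.

\begin{prop*}
Let $z$ be a central circle of a background $(M,h)$. There is a T-duality $F$ with $\fa=\R z$. Any two differ by a T-duality of rank $0$ between their targets, compatibly with the maps \eqref{eq:phi}. The Lie algebra $\fk'$ is the central extension of $\fk/\R z$ by the cocycle $\iota_zH$, and
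\begin{equation}\label{eq:new-ideal}
\varphi_F^{-1}(\fk'^*)=\R z\oplus\Ann(z)\,.
\end{equation}
\end{prop*}

\begin{proof}
Let $\pi:M\to Q=M/z$ and fix $\theta\in\fk^*$ with $\theta(z)=1$. The map $c\mapsto h(\pi^{-1}c)$ is a character on loops in $Q$, with curvature $-\iota_zH$. It defines a circle bundle $\pi':M'\to Q$ with a connection form $\theta'$ such that, for all loops $c$ in $M'$,
\begin{equation}\label{eq:dual-bundle}
\int_c\theta'=h\bigl(\pi^{-1}(\pi'c)\bigr)\mod\Z\,.
\end{equation}
In particular $d\theta'=-\iota_zH$. The vertical generator $z'$ and the horizontal lifts of $\fk/\R z$ span the stated central extension, and they make $M'$ a nilmanifold.

Put $F=\theta\wedge\theta'$ on $C$. The curvature of $p^*h-F$ is annihilated by $\iota_z$. By \eqref{eq:dual-bundle}, $p^*h-F$ vanishes on the tori $p'^{-1}c$. Lemma \ref{no:descent} then provides $h'$, with curvature
\[
H'=H-\theta\wedge\iota_zH-d\theta\wedge\theta'\,.
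\]
Formula \eqref{eq:new-ideal} follows from \eqref{eq:phi}.

Now let $F$ be any T-duality with $\fa=\R z$. Then $\theta'=\iota_zF$ descends to a connection form on $M'$, and $F-\theta\wedge\theta'$ descends to an invariant $2$-form on $M'$. After a T-duality of rank $0$ we may therefore assume $F=\theta\wedge\theta'$. Then \eqref{eq:T-duality} implies \eqref{eq:dual-bundle}, which determines $(M',\theta')$. By Lemma \ref{no:descent}, $h'$ is determined up to $s\,d\theta$. Finally, translation by $\exp(sz')$ is a $K'$-equivariant diffeomorphism of $M'$ which changes $h'$ by $s\,\iota_{z'}H'=-s\,d\theta$.
\end{proof}
\end{nolabel}

\begin{nolabel}\label{no:factor}
Nilpotency allows us to dualize one circle at a time, even when $\fa$ is not central.

\begin{prop*}
A T-duality of rank $r\geq1$ factors into $r$ T-dualities of rank $1$, compatibly with the maps \eqref{eq:phi}.
\end{prop*}

\begin{proof}
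Assume $r\geq2$. Choose a central circle $z\in L$, and $\theta\in\fk^*$ with $\theta(z)=1$. By invariance of the pairing, $\fn=\{u'\in\fa'\mid F(z,u')=0\}$ is a rational ideal. Put
\[
C_1=C/\fn\,,\qquad C_2=C/z\,,\qquad M_1=C/(\fn+\R z)\,.
\]
Then $C_1=M\times_{M/z}M_1$ and $C_2=M_1\times_{M'/\fn}M'$. Let $q_i:C_i\to M_1$ be the projections.

The form $F_1=\theta\wedge\iota_zF$ descends to $C_1$, and $F_2=F-F_1$ descends to $C_2$. The first pairs $\Z z$ perfectly with $L'/(L'\cap\fn)$. The second pairs $L/\Z z$ perfectly with $L'\cap\fn$.

By \eqref{eq:T-duality}, the characters $\eta_1=h-F_1$ on $C_1$ and $\eta_2=h'+F_2$ on $C_2$ have the same pullback to $C$. Hence the curvature of $\eta_1$ descends to $M_1$. Also $\eta_1$ vanishes on each torus $q_1^{-1}c$, since this lifts to a torus in $C$ whose image in $C_2$ is a loop. By Lemma \ref{no:descent}, $\eta_1=q_1^*h_1$ for some $h_1$. The uniqueness part of the lemma, applied to $C\to C_2$, gives $\eta_2=q_2^*h_1+s\,d\theta$. The form $d\theta$ is defined on $M_1$ and is exact on $C_1$. After adding $s\,d\theta$ to $h_1$, we thus have $\eta_i=q_i^*h_1$ for both $i$. So $F_1$ and $F_2$ are T-dualities of ranks $1$ and $r-1$ passing through $(M_1,h_1)$.

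In the notation of \eqref{eq:phi}, the form $p^*\xi+\iota_YF_1=p'^*\xi'-\iota_YF_2$ vanishes on $\fn$ and on $z$, so it descends to $M_1$. This shows that $\varphi_F=\varphi_{F_2}\varphi_{F_1}$, and we conclude by induction.
\end{proof}
\end{nolabel}

\begin{nolabel}\label{no:mirror}
We can now prove the duality theorem. Part a) is due to \cite{CG} for principal bundles and is studied for Lie algebras in \cite{dBGS}. The Fourier expansion in the proof is the usual exchange of momentum and winding, as in \cite{BHM,HM}, carried out over every straight loop of the base.

\begin{thm*}
Let $F$ be a T-duality of any rank between $n$-dimensional backgrounds $(M,h)$ and $(M',h')$.
\begin{enumerate}
\item $\varphi_F$ is an isomorphism of Lie algebras. Hence $\cJ\mapsto\varphi_F\cJ\varphi_F^{-1}$ is a bijection between invariant generalized complex structures.
\item There is a unitary $U:\cZ\to\cZ'$ satisfying \eqref{eq:intertwine} for $\varphi=\varphi_F$. It extends to an isomorphism $\cH\simeq\cH'$ of modules along $\varphi_F$.
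\item This isomorphism intertwines the $N=2$ super-conformal structures of central charge $3n$ which correspond under a).
\end{enumerate}
\end{thm*}

\begin{proof}
By Proposition \ref{no:factor} we may assume that the rank is at most $1$. Write the points of $S_C$ as $(c,w)$, and pull back $(\cL,\nabla)$ and $(\cL',\nabla')$ to $S_C$. Comparing holonomies by means of \eqref{eq:T-duality}, we can identify the two bundles in such a way that
\begin{equation}\label{eq:connections}
\nabla_Y=\nabla'_Y+\tpi F(Y,w)\,,\qquad Y\in\fc\,.
\end{equation}
For $a=X+\xi$, with $Y$ and $\xi'$ as in \eqref{eq:phi}, we obtain
\begin{equation}\label{eq:R}
R(a):=\nabla_Y+\tpi\xi(pw)=\nabla'_Y+\tpi\xi'(p'w)\,.
\end{equation}
In rank $0$ this says that the identification of the bundles is the required $U$.

In rank $1$, the generators $z$ of $L$ and $z'$ of $L'$ are central, and we may assume $F(z,z')=1$. The map $S_C\to S_M$ is a principal bundle for $\R/\Z\times\Z$, acting by $(c,w)\mapsto(c\exp(\tau z'),w+jz')$. The same holds for $S_C\to S_{M'}$, with $z$ in place of $z'$. Let $W$ be the space of $L^2$ sections on $S_C$ which are $\nabla$-parallel along the $z'$-circles and $\nabla'$-parallel along the $z$-circles. This definition is symmetric in $M$ and $M'$.

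A section $\Phi\in W$ descends to $S_C/z'$, which is a $\Z$-covering of $S_M$. Let $\sigma\Phi$ be the sum of $\Phi$ over the sheets. We claim that $\sigma:W\to\cZ$ is unitary, for compatible Haar measures.

Fix a $z$-circle in $S_M$ and a lift of it through $(c,w)$. The connection $\nabla'$ has trivial holonomy along the lift. By \eqref{eq:connections}, on this circle $\nabla_z$ has the simple eigenvalues $\tpi\lambda$ with $\lambda\in F(z,w)+\Z$. On the sheet of $w+jz'$, the condition $\nabla'_z\Phi=0$ says that $\Phi$ is an eigensection with $\lambda=F(z,w)+j$. So each eigenvalue occurs on exactly one sheet, and $\sigma$ is the summation of a Fourier series. The claim is Parseval's identity. In the same way we obtain a unitary $\sigma':W\to\cZ'$.

By the first expression in \eqref{eq:R}, the flow of $R(a)$ lifts that of $\rho(a)$ and commutes with the action of $\R/\Z\times\Z$ over $S_M$. By the second, it lifts the flow of $\rho'(\varphi_Fa)$ and commutes with the corresponding action over $S_{M'}$. Hence it preserves $W$, and $U=\sigma'\sigma^{-1}$ satisfies \eqref{eq:intertwine}.

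In both ranks $U$ preserves smooth vectors, and $\rho'(\varphi_F[a,b])=U\rho([a,b])U^{-1}=\rho'([\varphi_Fa,\varphi_Fb])$. Since $\rho'$ is faithful, a) follows. The remaining assertions follow from \ref{no:theory}.
\end{proof}
\end{nolabel}

\begin{nolabel}\label{no:polarization}
Each T-dual of $(M,h)$ singles out a maximal isotropic ideal of $\fd$, namely the preimage of $\fk'^*$. These ideals can be recognized from the representation $\cZ$ alone.

\begin{prop*}
Let $I\subset\fd$ be a maximal isotropic ideal. Suppose that $I$ is the kernel of the action of $\fd$ on a closed $D$-invariant subspace $\cZ_0\subset\cZ$. Then there is a chain of at most $n$ T-dualities of rank $1$, starting at $(M,h)$, which carries $I$ to the ideal $\fk'^*$ of its last term.
\end{prop*}

\begin{proof}
Let $\fa$ be the projection of $I$ to $\fk$. It is an ideal, and $I\cap\fk^*=\Ann(\fa)$. If $\fa=0$ there is nothing to prove.

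We first show that $\fa$ is rational. Let $\Sigma$ be the set of $\gamma\in\Lambda$ such that some element of $\cZ_0$ is non-zero on $S_\gamma$. An element $\xi\in\fk^*$ lies in $I$ if and only if $\xi(v)\phi=0$ for all $\phi\in\cZ_0$. On $S_\gamma$, the function $\xi(v)$ is the polynomial $g\mapsto\xi(\Ad_g^{-1}\log\gamma)$. It vanishes on a set of positive measure only if it vanishes identically. Hence $\xi\in I$ if and only if $\xi$ annihilates $\Ad_K\log\Sigma$. So $\fa$ is the ideal generated by $\log\Sigma$, which is rational.

If $\fa\neq0$, it therefore contains a central circle $z$. Let $F$ be the T-duality of Proposition \ref{no:existence}. The subspace \eqref{eq:new-ideal} contains $I\cap\fk^*$. It also contains any element $z+\xi\in I$, because isotropy forces $\xi(z)=0$. Thus $\dim(\varphi_F(I)\cap\fk'^*)>\dim(I\cap\fk^*)$. By Theorem \ref{no:mirror}, $\varphi_F(I)$ is the kernel of the action on $U\cZ_0$, and we can iterate.
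\end{proof}
\end{nolabel}

\begin{nolabel}\label{no:complex-mirror}
An invariant symplectic form $\omega$ defines a triple $(M,0,\cJ_\omega)$, where $\cJ_\omega(X+\xi)=\omega(X)-\omega^{-1}(\xi)$.

\begin{cor*}
Suppose that $\fk$ has a rational ideal $\fa$ which is Lagrangian for $\omega$. Then $(M,0,\cJ_\omega)$ is T-dual to a nilmanifold with an invariant complex structure and a gerbe of type $(2,1)+(1,2)$. The two $N=2$ theories are isomorphic.
\end{cor*}

\begin{proof}
Since $d\omega=0$, the ideal $\fa$ is abelian. So $I=\fa\oplus\Ann(\fa)$ is a maximal isotropic ideal, and it is $\cJ_\omega$-stable. On the components of $S$ where $v\in\fa$, the group $\exp\fa$ acts with compact orbits. Let $\cZ_0$ be the space of $\exp\fa$-invariant $L^2$ functions on these components. It is $D$-invariant, and by \eqref{eq:rho} the kernel of the action on it is $I$.

Proposition \ref{no:polarization} gives a T-dual triple in which $\cJ'$ preserves $\fk'^*$. Choose a $\cJ'$-stable isotropic complement to $\fk'^*$. It is the graph of a $2$-form, so after a T-duality of rank $0$ we may assume that $\cJ'$ also preserves $\fk'$. Such a $\cJ'$ is a complex structure for which $H'$ has type $(2,1)+(1,2)$ \cite{Gua}. Now apply Theorem \ref{no:mirror}.
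\end{proof}
\end{nolabel}

\begin{ex}\label{ex:filiform}
For the Kodaira-Thurston nilmanifold, the center of $\fk=\heis\oplus\R$ is Lagrangian, and the mirror is the gerby torus of \cite{AH2}. Next let $\fn_4$ be the filiform Lie algebra, with $[e_1,e_2]=e_3$ and $[e_1,e_3]=e_4$. Write $e^{ij}=e^i\wedge e^j$ and let $\omega=e^{14}+e^{23}$. The commutator $\langle e_3,e_4\rangle$ is a Lagrangian ideal, rational for every lattice. It is not central, so the torus fibration is not principal. The double is not $2$-step nilpotent, so the mirror is not a torus. It is therefore a Kodaira surface with a gerbe.
\end{ex}

\section{The converse}\label{sec:converse}

\begin{nolabel}\label{no:criterion}
We begin with a criterion valid in every dimension.

\begin{thm*}
Let $(M,h)$ and $(M',h')$ be backgrounds and let $\varphi:\fd\to\fd'$ be an isometric isomorphism of Lie algebras. The following are equivalent:
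\begin{enumerate}
\item there is a unitary $U:\cZ\to\cZ'$ satisfying \eqref{eq:intertwine};
\item $\varphi$ is induced by a chain of T-dualities from $(M,h)$ to a background with the same group, flux and torus measure as $(M',h')$.
\end{enumerate}
The chain can be taken to consist of at most $n$ steps of rank $1$ and one step of rank $0$. In particular, two triples have isomorphic theories if and only if b) holds for some $\varphi$ with $\varphi\cJ=\cJ'\varphi$.
\end{thm*}

\begin{proof}
Theorem \ref{no:mirror} and Proposition \ref{no:measure} show that b) implies a).

Assume a). The ideal $\varphi^{-1}(\fk'^*)$ is the kernel of the action on $U^{-1}L^2(M')$. By Proposition \ref{no:polarization} and Theorem \ref{no:mirror}, after at most $n$ T-dualities of rank $1$ we may assume that $\varphi(\fk^*)=\fk'^*$. Then $\varphi$ induces an isomorphism $\fk\simeq\fk'$, by which we identify $K$ with $K'$. Being an isometry, $\varphi$ has the form $X+\xi\mapsto X+\xi+\iota_XB$ for an invariant $2$-form $B$.

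Replacing $h$ by $h-B$ is a T-duality of rank $0$, and it reduces us to $\varphi=\mathrm{id}$. The brackets of $\fd$ and $\fd'$ now agree, so $H=H'$. Finally $\mu=\mu'$ by Proposition \ref{no:measure}.
\end{proof}
\end{nolabel}

\begin{nolabel}\label{no:reduction}
It remains to decide whether the torus measure determines the background. In dimension $4$ we first simplify the group.

\begin{lem*}
Every $4$-dimensional triple is T-dual to one with $\fk=\heis\oplus\R$, or to one with $\fk=\R^4$ and $H=0$.
\end{lem*}

\begin{proof}
The nilpotent Lie algebras of dimension $4$ are $\R^4$, $\heis\oplus\R$ and $\fn_4$. If $\fk=\R^4$ and $H\neq0$, dualize along a circle $z$ with $\iota_zH\neq0$. By Proposition \ref{no:existence}, $\fk'\simeq\heis\oplus\R$.

Let $\fk=\fn_4$, and let $E$ be the projection of $\fl$ to $\fk_{\mathbb C}$. Then $E$ is a subalgebra, $E+\bar E=\fk_{\mathbb C}$, and $H|_E$ is exact \cite{Gua}. Suppose $\dim E=2$. Then $E$ is abelian and contains a vector with non-zero $e_1$-component. The centralizer of this vector is spanned by itself and $e_4$. So $e_4\in E\cap\bar E=0$, a contradiction.

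Hence $E$ has codimension at most $1$, and so it contains $e_3$ and $e_4$. For $x\in E$, the span of $x,e_3,e_4$ is a nilpotent subalgebra of dimension at most $3$, on which exact $3$-forms vanish. Thus the real form $H(\cdot,e_3,e_4)$ vanishes on $E$, and therefore on $\fk$. It follows that $\iota_{e_4}H$ is a multiple of $e^{12}$, which is exact on $\fn_4/\R e_4=\heis$. Dualizing along the center gives $\fk'\simeq\heis\oplus\R$.
\end{proof}
\end{nolabel}

\begin{nolabel}\label{no:rigidity}
In the remaining cases the background can be recovered from $\mu$. Some care is needed, because the phases in \eqref{eq:mu} can cancel.

\begin{prop*}
Suppose that $\fk$ is abelian and $H=0$, or that $\fk=\heis\oplus\R$ and $H$ is arbitrary. Let $(M,h)$ and $(M',h')$ be backgrounds with group $K$, flux $H$ and the same torus measure. Then there is a $K$-equivariant diffeomorphism $f:M'\to M$ with $f^*h=h'$.
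\end{prop*}

\begin{proof}
In the abelian case $\mu$ has an atom of weight $\vol(M)\,\ee(h(u\wedge v))$ at each point $(u,v)\in\Lambda\times\Lambda$, and the claim is clear. Let $\fk=\heis\oplus\R$.

\emph{Step 1: the lattice.} The restriction of $\mu$ to $\{0\}\times\fk$ is positive, with support $\Ad_K\log\Lambda$. Hence $\Lambda$ and $\Lambda'$ have the same intersection with the center and the same image in $K/[K,K]$.

Let $L_0$ be the rank $2$ lattice of central elements of $\log\Lambda$. Choose $x,y\in\log\Lambda$ whose exponentials generate $\Lambda$ modulo its center. Choose a basis $z_1,z_2$ of $L_0$ with $[x,y]=\ell z_1$, where $\ell\geq1$. Then $\log\Lambda'$ contains a pair $(x+s_1z_1,\,y+s_2z_1)$, and this pair is conjugate to $(x,y)$ under $K$. So $\Lambda'$ is conjugate to $\Lambda$, and we may assume $M'=M$.

The numbers $H(x,z_1,z_2)$ and $H(y,z_1,z_2)$ are periods of $H$, hence integers. Changing the generators, we may assume $H(y,z_1,z_2)=0$. The manifold $M$ is the product of a circle and a circle bundle of degree $\pm\ell$ over $T^2$. By the Gysin and K\"unneth sequences, $H_2(M,\Z)$ is generated by the five tori
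\[
y\wedge z_1\,,\quad y\wedge z_2\,,\quad \zeta:=z_1\wedge z_2\,,\quad x\wedge z_1\,,\quad x\wedge z_2
\]
through the base point. Since $h-h'$ is flat, it suffices to match $h$ and $h'$ on these tori. We may replace $h$ by its pullback under any $K$-equivariant diffeomorphism of $M$, as this changes neither $H$ nor $\mu$.

\emph{Step 2: a sum of characters.} Let $L=\Z y\oplus L_0$, let $\fa=L\otimes\R$, and put $m_\tau=\Lambda\exp(\tau x)$. The $3$-tori $m_\tau\exp\fa$ are the fibers of a map $M\to\R/\Z$, and $h$ is flat on each of them. For $j\in\Z/\ell$, the fiber through $m_{j/\ell}$ is $\fa/L$. Let $\chi_j:\wedge^2L\to\R/\Z$ be the restriction of $h$ to it, and define $\chi_j'$ likewise. The element $\exp(j x/\ell)$ normalizes $\Lambda$. Left multiplication by it is a $K$-equivariant diffeomorphism of $M$, and pulling $h$ back by it shifts the indices of the $\chi$'s by $j$.

Let $u\in y+L_0$ and $v\in L_0$. A point $m$ in the fiber through $m_\tau$ satisfies $m\exp(u+sz_1)=m$ if and only if $s+\ell\tau\in\Z$. Hence on the line $\{(u+sz_1,v)\mid s\in\R\}$ the measure $\mu$ has the continuous density
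\[
\frac{\vol(M)}{\ell}\sum_{j\in\Z/\ell}\ee\bigl(h(T(m_{(j-s)/\ell},\,u+sz_1,\,v))\bigr)\,.
\]
Setting $s=0$ gives $\sum_j\ee(\chi_j(u\wedge v))=\sum_j\ee(\chi_j'(u\wedge v))$. If $v$ is primitive in $L_0$, then $u\wedge v$ runs over all of $y\wedge v+\Z\zeta$. The characters of $\Z\zeta$ are linearly independent. So for every primitive $v$ and every $\alpha\in\R/\Z$,
\begin{equation}\label{eq:sums}
\sum_{j\,:\,\chi_j(\zeta)=\alpha}\ee(\chi_j(y\wedge v))=\sum_{j\,:\,\chi'_j(\zeta)=\alpha}\ee(\chi'_j(y\wedge v))\,.
\end{equation}

\emph{Step 3: the first three tori.} Let $A=\Ad_{\exp(x/\ell)}$, which sends $y$ to $y+z_1$ and fixes $L_0$. For $u,v\in L$, the torus $T(m_{(j+1)/\ell},u,v)$ is the right translate of $T(m_{j/\ell},Au,Av)$ by $\exp(x/\ell)$. By Stokes' theorem,
\[
\chi_{j+1}=\chi_j\circ A+\beta\,,
\]
where $\beta$ is an integral of $\iota_xH$ that depends on neither $j$ nor $h$. On $\wedge^2L$, the map $A-1$ kills $\zeta$ and takes values in $\Z\zeta$.

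In particular $\chi_j(\zeta)=\chi_0(\zeta)+j\beta(\zeta)$, so the order $d$ of $\beta(\zeta)$ divides $\ell$. The character $\psi=\chi_d-\chi_0$ vanishes on $\zeta$, so $\psi\circ A=\psi$. Therefore $\chi_{id}=\chi_0+i\psi$ for all $i$, and $(\ell/d)\psi=0$. The same holds for $h'$, with the same $d$ and a character $\psi'$. Put $N=\{v\in L_0\mid\psi(y\wedge v)=0\}$, and define $N'$ likewise. Then
\begin{equation}\label{eq:geometric}
\sum_{j\,:\,\chi_j(\zeta)=\chi_0(\zeta)}\ee(\chi_j(y\wedge v))=
\begin{cases}\frac{\ell}{d}\,\ee(\chi_0(y\wedge v))&\text{if }v\in N\,,\\ 0&\text{otherwise,}\end{cases}
\end{equation}
and similarly for $h'$. The group $L_0/N$ is finite cyclic, so $N=\Z v_1\oplus\Z kv_2$ for some basis $v_1,v_2$ of $L_0$ and some $k\geq1$. Thus $N$ is generated by the primitive vectors $v_1$ and $v_1+kv_2$. The same applies to $N'$.

Take $\alpha=\chi'_0(\zeta)$ and a primitive $v\in N'$ in \eqref{eq:sums}. The right side is non-zero, so $\chi_j(\zeta)=\alpha$ for some $j$. After shifting indices we may assume $j=0$. Now \eqref{eq:sums} and \eqref{eq:geometric} give $\chi_0'(y\wedge v)=\chi_0(y\wedge v)$ for all primitive $v\in N$, and hence for all $v\in N$. So $\chi_0'-\chi_0$ vanishes on $\ker\psi=\Z\zeta\oplus(y\wedge N)$, and it therefore equals $i\psi$ for some $i$. After a further shift by $id$ we have $\chi_0=\chi_0'$.

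\emph{Step 4: the last two tori.} Suppose $H(x,z_1,z_2)\neq0$. Translation by $\exp c$, for $c$ central, is $K$-equivariant and changes $h$ by $\iota_cH$. This form vanishes on the first three tori. It takes arbitrary values on $x\wedge z_1$ and $x\wedge z_2$ as $c$ varies, so we are done.

Suppose $H(x,z_1,z_2)=0$. Then we repeat Steps 2 and 3 with $x$ and $y$ exchanged, which matches $h$ and $h'$ on $x\wedge z_1$ and $x\wedge z_2$. The diffeomorphisms used are left multiplications by powers of $\exp(y/\ell)$. They act on the torus $m_0\exp\fa$ by translations, so they leave $\chi_0$ unchanged.
\end{proof}
\end{nolabel}

\begin{nolabel}\label{no:counter}
In higher dimensions there are flat gerbes which no torus detects. They come from the Bogomolov multiplier, the space of degree $2$ classes that vanish on all commuting pairs; see \cite{RPN} for Lie algebras of small dimension. Davydov \cite{Dav} used the analogous group for finite orbifolds to construct distinct theories with the same modular invariant. The phenomenon is also reminiscent of the isospectral deformations of Gordon and Wilson \cite{GW}.

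Let $\fk$ have basis $e_1,\dots,e_6$ and non-zero brackets
\[
[e_1,e_2]=e_3\,,\qquad[e_1,e_3]=e_4\,,\qquad[e_1,e_4]=[e_2,e_3]=e_5\,.
\]
The structure constants are rational, so $K$ has a lattice. Let $M$ be the corresponding nilmanifold. Since $d(e^{25})=d(e^{34})=-e^{124}$, the form $\omega=e^{16}+e^{25}-e^{34}$ is symplectic. The form $b=e^{23}$ is closed. It is not exact, because the exact invariant $2$-forms are spanned by $e^{12}$, $e^{13}$ and $e^{14}+e^{23}$. For $t\in\R$, let $h_t$ be the flat character $c\mapsto t\int_cb$.

\begin{prop*}
The theories of the triples $(M,h_t,\cJ_\omega)$ are all isomorphic. Each of these triples is T-dual to at most countably many of the others. The same holds after taking the product with a symplectic torus.
\end{prop*}

\begin{proof}
Suppose $[u,v]=0$ and put $p^{ij}=e^{ij}(u,v)$. Then $p^{12}=p^{13}=p^{14}+p^{23}=0$. The Pl\"ucker relation $p^{12}p^{34}-p^{13}p^{24}+p^{14}p^{23}=0$ gives $p^{23}=0$. So $h_t(T(m,u,v))=t\,b(u,v)=0$, and the torus measure does not depend on $t$. By Theorem \ref{no:criterion} the theories are isomorphic, with $\varphi=\mathrm{id}$.

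Call two triples \emph{equivalent} if they are related by a T-duality of rank $0$. A nilmanifold has countably many central circles. By Propositions \ref{no:existence} and \ref{no:factor}, the triples T-dual to a given one therefore form countably many equivalence classes. It suffices to show that each class contains only countably many members of our family.

An equivalence from the member $t$ to the member $t'$ consists of a diffeomorphism $f$ and a form $B$ with $h_t=f^*h_{t'}+B$. The induced map preserves $\fk^*$ and commutes with $\cJ_\omega$, so it preserves $\fk=\cJ_\omega\fk^*$. Hence $B=0$, and $t[b]-t'f^*[b]$ is an integral class. Now $[b]\neq0$ by Nomizu's theorem, and $f^*$ ranges over a countable set of automorphisms of $H^2(M,\R)$. For fixed $t$, this leaves countably many values of $t'$. Both arguments apply unchanged to the product with a torus.
\end{proof}
\end{nolabel}

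\begin{nolabel}\label{no:torelli}
Putting these results together, we obtain the exact range in which the $N=2$ theory determines its target.

\begin{thm*}\hfill
\begin{enumerate}
\item Two triples of dimension $n\leq4$ have isomorphic $N=2$ theories if and only if they are T-dual. More precisely, the map $\varphi$ underlying any isomorphism of theories is induced by a chain of T-dualities.
\item In every even dimension $n\geq6$ there are uncountably many triples, no two of them T-dual, whose $N=2$ theories are all isomorphic.
\end{enumerate}
\end{thm*}

\begin{proof}
T-dual triples have isomorphic theories by Theorem \ref{no:mirror}. Conversely, let $\varphi$ underlie an isomorphism between the theories of $(M,h,\cJ)$ and $(M',h',\cJ')$, with $n\le4$. If $n=2$, then $\fk'$ is abelian and $H'=0$. If $n=4$, we replace the second triple by the T-dual given by Lemma \ref{no:reduction}. In both cases Proposition \ref{no:rigidity} applies to $K'$ and $H'$.

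By Theorem \ref{no:criterion}, $\varphi$ is induced by a chain ending in a background with the same group, flux and torus measure as $(M',h')$. Proposition \ref{no:rigidity} joins this background to $(M',h')$ by a T-duality of rank $0$ which induces the identity of $\fd'$. This proves a). Part b) follows from Proposition \ref{no:counter}.
\end{proof}
\end{nolabel}

\begin{rem}
For small $t\neq0$, the gerbes $h_t$ have non-trivial holonomy on surfaces of higher genus. One therefore expects the examples in b) to be distinguished by operator products of winding states, of the kind studied in dimension $3$ in \cite{AH1,Vil,RM}. We do not know whether such products restore the converse in all dimensions.
\end{rem}

\end{document}
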